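\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fl}{\mathfrak l}
\newcommand{\tl}{\tilde{\mathfrak l}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dM}{\mathrm d}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CWM}{C^\infty(M)}

\begin{document}

\title{Canonical transformations, Maurer-Cartan elements and weak Dirac structures of CLWX 2-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
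\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: CLWX 2-algebroid, split Lie 2-bialgebroid, weak Dirac structure, Maurer-Cartan element, derived bracket}
\footnotetext{MSC: 17B63, 53D17, 58A50.}}

\begin{abstract}
We give a short proof of the theorem of Liu and Sheng that the graph of a Maurer-Cartan element $H+K$ of a split Lie 2-bialgebroid is a weak Dirac structure of the double. The canonical transformation generated by $H+K$ has two factors. The factor generated by $H$ is a strict isomorphism carrying the dual bundle onto the graph, and the factor generated by $K$ supplies the homotopy required of a weak Dirac structure. The terms of the Maurer-Cartan equation never have to be evaluated on sections. The argument also yields the explicit brackets on the graph and a converse to the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Dirac structures go back to Courant \cite{Cou}, and Lie bialgebroids to Mackenzie and Xu \cite{MX}. The two notions meet in the work of Liu, Weinstein and Xu \cite{LWX}: the double of a Lie bialgebroid is a Courant algebroid, and the graph of a bivector is a Dirac structure of the double exactly when the bivector solves a Maurer-Cartan equation.

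Liu and Sheng developed a higher version of this theory. In \cite{LS19} they defined split Lie 2-bialgebroids $(\cA,\cA^*[3])$ and showed that the double is a CLWX 2-algebroid. A Maurer-Cartan element now has two parts, $H\in\Gamma(A_{-1}\odot A_{-2})$ and $K\in\Gamma(\wedge^3A_{-2})$, and the graph of $H$ need not be closed under the bracket. The main theorem of \cite{LS21} says that the graph is still a weak Dirac structure. That is, it is a split Lie 2-algebroid whose inclusion into the double, completed by a homotopy built from $K$, is a morphism of Leibniz 2-algebras.

The proof in \cite{LS21} separates the Maurer-Cartan equation into three equations. It checks by expansion that the deformed structure function on $\cA^*[3]$ Poisson commutes with itself. It then evaluates every term of the three equations on sections and matches the results with the identities of a morphism (see \cite[Lemmas 6.4 and 6.9, Proposition 6.7, Theorem 6.10]{LS21}; we use the numbering of the arXiv version). The purpose of this paper is to prove the same theorem without these calculations. We replace them by two degree counts and one short application of the Jacobi identity, in which neither $H$ nor the Maurer-Cartan equation occurs.

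The method has a history. Twisting by canonical transformations was developed for Lie algebroids by Roytenberg \cite{Roy}. Kosmann-Schwarzbach \cite[Section 3]{KS} presents a proof of the graph theorem for Courant algebroids by twisting, which she credits to Roytenberg, noting that Terashima also proved the result. That proof is our model for the treatment of $H$. In higher degree, Ikeda and Xu \cite{IX} studied functions for which the twisted Hamiltonian vanishes on a Lagrangian submanifold, and Cueca and Schnitzer \cite{CS} related Maurer-Cartan elements to Lagrangian $NQ$-submanifolds. Two footnotes of \cite{LS21} point out that the deformed structure function is a projection of a twisted Hamiltonian, although the proofs there do not use this. Finally, Uchino \cite[Proposition 5.1]{Uch} proved by coalgebra methods that gauge equivalent differentials give isomorphic strongly homotopy Leibniz algebras. Our Proposition \ref{pro:gauge} is a low-arity form of that statement. What we add is a direct elementary proof of it, and the observation that, after $K$ is separated from $H$, it accounts for all the morphism identities of a weak Dirac structure.

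In Section \ref{sec:pre}, we fix conventions and recall the definitions. We take from \cite{LS21} only definitions and notation. The one outside result used in the argument is Voronov's theorem on higher derived brackets \cite{Vor}, in its usual role of turning a structure function into a split Lie 2-algebroid.

In Section \ref{sec:gauge}, we show that twisting an arbitrary function of degree $4$ by $K$ changes its derived operations by a morphism of the form $(\id,\id,F)$.

In Section \ref{sec:main}, we prove the theorem of Liu and Sheng (Theorem \ref{thm:main}). We then read off the explicit brackets on the graph, and show that the Maurer-Cartan equation is also necessary.

\section{Leibniz 2-algebras and split Lie 2-bialgebroids}\label{sec:pre}

\subsection{Morphisms and weak Dirac structures}

A \textbf{Leibniz 2-algebra} \cite{SL} is a graded vector space $V=V_{-2}\oplus V_{-1}$ with operations
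\[
\partial:V_{-2}\to V_{-1},\qquad \diamond:V_i\times V_j\to V_{i+j+1},\qquad \Omega:V_{-1}\times V_{-1}\times V_{-1}\to V_{-2},
\]
subject to the Leibniz identity up to coherent homotopy. The axioms are listed in \cite[Definition 2.1]{LS21}; we will not use them. When the operations are graded symmetric, $V$ is a \textbf{Lie 2-algebra}, that is, a 2-term $L_\infty[1]$-algebra. The letters $x,y,z$ will always denote elements of $V_{-1}$, and $u$ an element of $V_{-2}$.

We only need morphisms whose linear part is an inclusion. Let $V'\subset V$ be a graded subspace with operations $\partial',\diamond',\Omega'$ of its own, let $i_k:V'_{-k}\to V_{-k}$ be the inclusions, and let $F:V'_{-1}\times V'_{-1}\to V_{-2}$ be bilinear. Then $(i_1,i_2,F)$ is a \textbf{morphism} if the following hold for all arguments in $V'$:
\begin{gather}
\partial'u=\partial u,\label{eq:M1}\\
\left\{\begin{aligned}
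x\diamond'y-x\diamond y&=\partial F(x,y),\\
x\diamond'u-x\diamond u&=F(x,\partial u),\\
u\diamond'x-u\diamond x&=-F(\partial u,x),
\end{aligned}\right.\label{eq:M2}\\
\begin{aligned}
\Omega'(x,y,z)-\Omega(x,y,z)={}&x\diamond F(y,z)-y\diamond F(x,z)+F(x,y)\diamond z\\
&-F(x\diamond'y,z)+F(x,y\diamond'z)-F(y,x\diamond'z).
\end{aligned}\label{eq:M3}
\end{gather}

A \textbf{split Lie 2-algebroid} \cite{SZ} is a graded vector bundle $\cL=L_{-2}\oplus L_{-1}$ over $M$, with an anchor $a:L_{-1}\to TM$ and a Lie 2-algebra structure $(l_1,l_2,l_3)$ on $\Gamma(\cL)$. The brackets $l_1,l_3$ are $\CWM$-linear, and $l_2(x,fb)=fl_2(x,b)+a(x)(f)b$ for $b\in\Gamma(\cL)$ and $f\in\CWM$. A \textbf{CLWX 2-algebroid} \cite{LS19} is a graded vector bundle $\cE=E_{-2}\oplus E_{-1}$ with a nondegenerate pairing $S$ between $E_{-2}$ and $E_{-1}$, an anchor $\rho:E_{-1}\to TM$, and a compatible Leibniz 2-algebra structure $(\partial,\diamond,\Omega)$ on $\Gamma(\cE)$.

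\begin{defi}[{\cite[Definition 6.1]{LS21}}]
Let $\cL$ be a split Lie 2-algebroid whose underlying bundle is embedded in a CLWX 2-algebroid $\cE$ as a maximal isotropic graded subbundle. It is a \textbf{weak Dirac structure} if its anchor is the restriction of $\rho$, and $(i_1,i_2,F):\Gamma(\cL)\to\Gamma(\cE)$ is a morphism for some bundle map $F:\wedge^2L_{-1}\to E_{-2}$.
\end{defi}

\subsection{The big bracket and derived operations}

Fix a graded vector bundle $\cA=A_{-2}\oplus A_{-1}$ over $M$. Put
\[
E_{-1}=A_{-1}\oplus A_{-2}^*,\qquad E_{-2}=A_{-2}\oplus A_{-1}^*,
\]
and let $S$ be the natural symmetric pairing on $\cE=E_{-2}\oplus E_{-1}$. We write $X^i,Y^i$ for sections of $A_{-i}$, and $\alpha^i,\beta^i,\zeta^i$ for sections of $A_{-i}^*$.

The algebra of functions on $T^*[3](A_{-1}\oplus A_{-2})$ is trigraded. It is locally generated over $\CWM$ by the following elements.
\[
\begin{array}{c|ccccc}
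\text{generator}&X^2&\alpha^1&X^1&\alpha^2&\text{momenta of }M\\ \hline
\text{tridegree}&(0,0,1)&(0,1,0)&(1,0,1)&(1,1,0)&(1,1,1)
\end{array}
\]
The degree $|a|$ of a function is the sum of the three entries. We call the first entry the \textbf{weight} and the second the \textbf{order}. The canonical Poisson bracket has tridegree $(-1,-1,-1)$. With $\bar a=|a|-3$, it satisfies
\[
\{a,b\}=-(-1)^{\bar a\bar b}\{b,a\},\qquad
\{a,\{b,c\}\}=\{\{a,b\},c\}+(-1)^{\bar a\bar b}\{b,\{a,c\}\},
\]
and $\ad_a=\{a,\cdot\}$ is a graded derivation of the product. As in \cite{LS21}, the sign is fixed by $\{u,x\}=S(u,x)$ for $u\in\Gamma(E_{-2})$ and $x\in\Gamma(E_{-1})$. The table shows three things.
\begin{itemize}
\item A nonzero homogeneous function of degree $d$ has weight between $0$ and $d/2$.
\item $\Gamma(E_{-2})$ consists of the functions of degree $1$, and $\Gamma(E_{-1})$ of those of degree $2$ and weight $1$. In $\Gamma(\cE)$, the summand $\Gamma(\cA)$ has order $0$ and the summand $\Gamma(\cA^*)$ has order $1$.
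\item Any two functions of order $0$ Poisson commute.
\end{itemize}
If $m$ has degree $3$ and either weight $0$ or order $0$, then $\ad_m$ lowers that grading by one. Hence $e^{\ad_m}$ is a finite sum on each function, and is a degree-preserving automorphism of the Poisson algebra.

Let $\Theta$ be any function of degree $4$. Write $\Theta=\Theta_1+\Theta_2+\Theta_3$, where $\Theta_k$ has weight $3-k$, and put $Q_k=\ad_{\Theta_k}$. The \textbf{operations of $\Theta$} on $\Gamma(\cE)$ are
\begin{equation}\label{eq:ops}
\partial a=-Q_1a,\qquad a\diamond b=-\{Q_2a,b\},\qquad \Omega(x,y,z)=-\{\{Q_3x,y\},z\},
\end{equation}
and its \textbf{anchor} is $\rho(x)f=-\{Q_2x,f\}$, which we also write as $x\diamond f$. For reasons of weight, $Q_1$ vanishes on $\Gamma(E_{-1})$ and on $\CWM$. The Jacobi identity gives
\begin{equation}\label{eq:rule}
\{Q_ka,b\}=Q_k\{a,b\}+\{a,Q_kb\}\qquad\text{if }|a|=2.
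\end{equation}

\subsection{Split Lie 2-bialgebroids and their doubles}

Split Lie 2-algebroids are described by structure functions \cite{Vor,BP,LS19}. We need the following direction of this dictionary.

\begin{pro}\label{pro:dict}
If $\gamma$ has degree $4$ and order $1$, and $\{\gamma,\gamma\}=0$, then the operations and anchor of $\gamma$ make $\cA^*[3]$ a split Lie 2-algebroid.
\end{pro}

\begin{proof}
Voronov's theorem \cite{Vor} reads as follows. Let a graded Lie algebra be the direct sum of an abelian subalgebra $\mathfrak a$ and a subalgebra $\mathfrak p$, with projection $P$ onto $\mathfrak a$. If $\Delta\in\mathfrak p$ has degree $1$ and $[\Delta,\Delta]=0$, then the brackets $P[\cdots[\Delta,a_1],\dots,a_n]$ make $\mathfrak a$ an $L_\infty[1]$-algebra.

Apply this with $\Delta=-\gamma$, taking for $\mathfrak a$ and $\mathfrak p$ the functions whose third entry is zero and positive, respectively. The brackets preserve the order $1$ part $\Gamma(\cA^*)$ of $\mathfrak a$, and there they are given by \eqref{eq:ops}. The rules for multiplication by $f\in\CWM$ follow from the Leibniz rule for the Poisson bracket.
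\end{proof}

In the same way, a split Lie 2-algebroid structure $(l_1,l_2,l_3,a)$ on $\cA$ is given by a function $\mu=\mu^{(2,1,1)}+\mu^{(1,2,1)}+\mu^{(0,3,1)}$ with $\{\mu,\mu\}=0$. Superscripts indicate tridegrees. We denote the structure defined by $\gamma$ by $(\fl_1,\fl_2,\fl_3,\mathfrak a_*)$.

\begin{defi}[\cite{LS19}]
The pair $(\cA,\cA^*[3])$, with structure functions $\mu$ and $\gamma$, is a \textbf{split Lie 2-bialgebroid} if $\mu^{(2,1,1)}=\gamma^{(2,1,1)}$ and the function
\begin{equation}\label{eq:Theta}
\Theta=\gamma+\mu^{(1,2,1)}+\mu^{(0,3,1)}
\end{equation}
satisfies $\{\Theta,\Theta\}=0$. Its \textbf{double} is $\cE$, with the pairing $S$ and the operations and anchor of $\Theta$.
\end{defi}

The double is a CLWX 2-algebroid by \cite[Theorem 6.2]{LS19}. This gives meaning to the statement of Theorem \ref{thm:main}, but plays no part in its proof.

\begin{rmk}\label{rmk:formulas}
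This is the double written out in \cite[Proposition 5.7]{LS21}. The operators used there are, on $\Sym(\cA^*)$,
\begin{gather*}
\dM=\ad_{\mu^{(1,2,1)}},\qquad \iota_{X^1}=-\ad_{X^1},\qquad \iota_{X^2}=\ad_{X^2},\\
L^i_{X^i}=-\{\{\mu^{(1,2,1)},X^i\},\cdot\},\qquad L^3_{X^1,Y^1}=-\{\{\{\mu^{(0,3,1)},X^1\},Y^1\},\cdot\}.
\end{gather*}
Expand \eqref{eq:ops} multilinearly. Since $\mu$ has third entry $1$, it contributes nothing when two arguments lie in $\Gamma(\cA^*)$. Its contributions to $\diamond$ are therefore
\begin{align*}
(X^1+\alpha^2)\diamond(Y^1+\beta^2)&:\quad l_2(X^1,Y^1)+L^1_{X^1}\beta^2-L^1_{Y^1}\alpha^2,\\
(X^1+\alpha^2)\diamond(Y^2+\beta^1)&:\quad l_2(X^1,Y^2)+L^1_{X^1}\beta^1+\iota_{Y^2}\dM\alpha^2,\\
(X^2+\alpha^1)\diamond(Y^1+\beta^2)&:\quad l_2(X^2,Y^1)+L^2_{X^2}\beta^2+\iota_{Y^1}\dM\alpha^1.
\end{align*}
Its contribution to $\Omega(X^1+\alpha^2,Y^1+\beta^2,Z^1+\zeta^2)$ is $l_3(X^1,Y^1,Z^1)$ plus the cyclic sum of $L^3_{X^1,Y^1}\zeta^2$. The contributions of $\gamma$ are obtained by exchanging $\cA$ and $\cA^*[3]$. Finally, $\partial=l_1+\fl_1$ and $\rho=a+\mathfrak a_*$.
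\end{rmk}

\section{Twisting by a 3-form}\label{sec:gauge}

A function of degree $3$ and weight $0$ is a section of $\wedge^3E_{-2}$, that is, a 3-form on $E_{-1}$. In the next statement $\Theta$ is arbitrary; it need not satisfy $\{\Theta,\Theta\}=0$.

\begin{pro}\label{pro:gauge}
Let $\Theta$ have degree $4$, and let $K$ have degree $3$ and weight $0$. Put
\[
\Theta'=e^{-\ad_K}\Theta,\qquad F(x,y)=\{\{K,x\},y\}.
\]
Then $\Theta'$ and $\Theta$ have the same anchor, and their operations satisfy \eqref{eq:M1}--\eqref{eq:M3} on $\Gamma(\cE)$.
\end{pro}

\begin{proof}
Write $\kappa=\ad_K$. The Poisson automorphism $e^\kappa$ sends $\Theta'$ to $\Theta$, so
\[
e^\kappa\,(Q_1'+Q_2'+Q_3')=(Q_1+Q_2+Q_3)\,e^\kappa.
\]
Here $\kappa$ changes the weight by $-1$, and $Q_k,Q'_k$ change it by $2-k$. Compare the parts that change it by $1$, $0$ and $-1$. Evaluating the last of these on $x$, where $Q_1x=\kappa^2x=0$, we obtain
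\begin{equation}\label{eq:three}
Q_1'=Q_1,\qquad Q_2'-Q_2=Q_1\kappa-\kappa Q_1,\qquad Q_3'x-Q_3x=Q_2\kappa x-\kappa Q_2'x.
\end{equation}
The first equation gives \eqref{eq:M1}.

By the second equation and \eqref{eq:rule}, for $b$ in $\Gamma(\cE)$ or $\CWM$ we have
\[
x\diamond'b-x\diamond b=-\{Q_1\kappa x,b\}=-Q_1\{\kappa x,b\}-\{\kappa x,Q_1b\}.
\]
On the right, the first term vanishes by weight unless $b\in\Gamma(E_{-1})$, and the second vanishes unless $b\in\Gamma(E_{-2})$. Taking $b=y$, $b=u$ and $b=f$ gives the first two identities of \eqref{eq:M2} and the equality of the anchors. Since $\kappa u=0$, we also have $u\diamond'x-u\diamond x=\{\kappa Q_1u,x\}=-F(\partial u,x)$.

The third equation of \eqref{eq:three} gives
\[
\Omega'(x,y,z)-\Omega(x,y,z)=\{\{\kappa Q_2'x,y\},z\}-\{\{Q_2\kappa x,y\},z\}.
\]
The operator $D_x=-\{Q_2x,\cdot\}=\{\cdot,Q_2x\}$ is an even derivation of the Poisson bracket which acts on $\Gamma(\cE)$ as $x\diamond\cdot\,$. The same holds for its primed version $D_x'$. We have $\kappa Q_2'x=D'_xK$, and \eqref{eq:rule} gives $\{Q_2\kappa x,y\}=Q_2F(x,y)+D_y\kappa x$. Applying $D'_x$ to $\{\{K,y\},z\}$ and $D_y$ to $\{\kappa x,z\}$, we get
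\begin{align*}
\{\{\kappa Q_2'x,y\},z\}&=x\diamond'F(y,z)-F(x\diamond'y,z)-F(y,x\diamond'z),\\
-\{\{Q_2\kappa x,y\},z\}&=F(x,y)\diamond z-y\diamond F(x,z)+F(x,y\diamond z).
\end{align*}
The sum of these is the right-hand side of \eqref{eq:M3}, because by \eqref{eq:M2}
\[
x\diamond'F(y,z)-x\diamond F(y,z)=F(x,\partial F(y,z))=F(x,y\diamond'z)-F(x,y\diamond z).\qedhere
\]
\end{proof}

\section{Maurer-Cartan elements and weak Dirac structures}\label{sec:main}

\subsection{The graph of a Maurer-Cartan element}

Let $(\cA,\cA^*[3])$ be a split Lie 2-bialgebroid, with $\Theta$ as in \eqref{eq:Theta}. Let $m=H+K$, where $H\in\Gamma(A_{-1}\odot A_{-2})$ and $K\in\Gamma(\wedge^3A_{-2})$. Both summands have degree $3$ and order $0$; the weight of $H$ is $1$ and that of $K$ is $0$. Their contractions $H^\sharp:A_{-2}^*\to A_{-1}$, $H^\natural:A_{-1}^*\to A_{-2}$ and $K^\flat:\wedge^2A^*_{-2}\to A_{-2}$ are given by
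\begin{equation}\label{eq:contr}
H^\sharp\alpha^2=\{H,\alpha^2\},\qquad H^\natural\alpha^1=-\{H,\alpha^1\},\qquad K^\flat(\alpha^2,\beta^2)=-\{\{K,\alpha^2\},\beta^2\}.
\end{equation}
The \textbf{Maurer-Cartan equation} of \cite{LS21} is
\begin{equation}\label{eq:MC}
-\delta_*m+\tfrac12[m,m]_S+\tfrac16[m,m,m]_S=0,
\end{equation}
where
\[
\delta_*m=\{\gamma,m\},\quad [m,m]_S=-\{\{\mu^{(1,2,1)},m\},m\},\quad [m,m,m]_S=-\{\{\{\mu^{(0,3,1)},m\},m\},m\}.
\]
Let $R$ denote minus the left-hand side of \eqref{eq:MC}. The deformed structure function of \cite{LS21} is
\[
\Lambda=\gamma+\{\mu^{(1,2,1)},H+K\}+\tfrac12\{\{\mu^{(0,3,1)},H\},H\},
\]
and we write $(\tl_1,\tl_2,\tl_3,\tilde{\mathfrak a})$ for its operations and anchor on $\Gamma(\cA^*)$.

Put $h=e^{\ad_H}$. This automorphism preserves the weight and fixes all functions of order $0$. It therefore restricts to a bundle automorphism of $\cE$ preserving $S$. By \eqref{eq:contr},
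\[
h\alpha^2=\alpha^2+H^\sharp\alpha^2,\qquad h\alpha^1=\alpha^1-H^\natural\alpha^1.
\]
So the \textbf{graph} $\cG=G_{-2}\oplus G_{-1}$ of $(H^\sharp,-H^\natural)$ is $h(\cA^*)$, and in particular it is maximal isotropic. The operations and anchor that \cite{LS21} puts on $\cG$, and the map $\widetilde{K^\flat}:\wedge^2G_{-1}\to E_{-2}$, are those transported by $h$:
\begin{gather*}
l^\cG_k(h\alpha_1,\dots,h\alpha_k)=h\,\tl_k(\alpha_1,\dots,\alpha_k)\qquad(\alpha_i\in\Gamma(\cA^*)),\\
a^\cG(h\alpha^2)=\tilde{\mathfrak a}(\alpha^2),\qquad \widetilde{K^\flat}(h\alpha^2,h\beta^2)=K^\flat(\alpha^2,\beta^2).
\end{gather*}

We first look at the twisted function $\Theta^m=e^{-\ad_m}\Theta$, without assuming \eqref{eq:MC}.

\begin{lem}\label{lem:order}
We have $\Theta^m=R+\Lambda+(\text{terms of order}\ge2)$. On arguments in $\Gamma(\cA^*)$, each operation of $\Theta^m$ is the sum of the corresponding operation of $R$, with values in $\Gamma(\cA)$, and that of $\Lambda$, with values in $\Gamma(\cA^*)$. The anchor of $\Theta^m$ on $A_{-2}^*$ is $\tilde{\mathfrak a}$.
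\end{lem}

\begin{proof}
The three terms of \eqref{eq:Theta} have orders $1$, $2$ and $3$, and $-\ad_m=\{\cdot,m\}$ lowers the order by one. So the order $0$ part of $\Theta^m$ is $R$, and the order $1$ part is
\[
\gamma+\{\mu^{(1,2,1)},m\}+\tfrac12\{\{\mu^{(0,3,1)},m\},m\}.
\]
In the last term, any occurrence of $K$ gives negative weight, so this expression is $\Lambda$.

Bracketing with a section of $\cA^*$ preserves the order, and $\Gamma(\cE)$ contains only the orders $0$ and $1$. This proves the claim about the operations. The further bracket with $f\in\CWM$ in the anchor lowers the order by one and produces a function on $M$, so only $\Lambda$ contributes to it.
\end{proof}

\begin{thm}[Liu and Sheng {\cite[Corollary 6.8 and Theorem 6.10]{LS21}}]\label{thm:main}
Let $(\cA,\cA^*[3])$ be a split Lie 2-bialgebroid, and suppose that $m=H+K$ satisfies \eqref{eq:MC}. Then $(\cG,l_1^\cG,l_2^\cG,l_3^\cG,a^\cG)$ is a split Lie 2-algebroid, and $(i_1,i_2,-\widetilde{K^\flat})$ is a morphism from the Lie 2-algebra $\Gamma(\cG)$ to the Leibniz 2-algebra $\Gamma(\cE)$ of the double. Moreover $\rho\circ i_1=a^\cG$, and $\cG$ is a weak Dirac structure of $\cE$.
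\end{thm}

\begin{proof}
Since $e^{-\ad_m}$ is a Poisson automorphism, $\{\Theta^m,\Theta^m\}=0$. By hypothesis $R=0$, so by Lemma \ref{lem:order} the order $1$ part of this equation is $\{\Lambda,\Lambda\}=0$. By Proposition \ref{pro:dict}, $\Lambda$ makes $\cA^*[3]$, and hence $\cG$, a split Lie 2-algebroid. The lemma also shows that the operations and anchor of $\Theta^m$ restrict on $\Gamma(\cA^*)$ to those of $\Lambda$.

Put $\Theta'=e^{-\ad_K}\Theta$. Since $\{H,K\}=0$, we have $\Theta'=h\Theta^m$. As $h$ preserves the bracket and the weight, it carries the operations and anchor of $\Theta^m$ to those of $\Theta'$. Hence the operations and anchor of $\Theta'$ restrict on $\Gamma(\cG)$ to $l_1^\cG,l_2^\cG,l_3^\cG$ and $a^\cG$.

Now restrict the identities of Proposition \ref{pro:gauge} to $\Gamma(\cG)$. They say that $a^\cG=\rho\circ i_1$ and that $(i_1,i_2,F)$ is a morphism. Since $h$ fixes functions of order $0$,
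\begin{equation}\label{eq:F}
F(h\alpha^2,h\beta^2)=h\{\{K,\alpha^2\},\beta^2\}=-K^\flat(\alpha^2,\beta^2).
\end{equation}
Thus $F=-\widetilde{K^\flat}$ on $G_{-1}$. We have already seen that $\cG$ is maximal isotropic, so it is a weak Dirac structure.
\end{proof}

\subsection{Explicit brackets and the converse}

The formulas for the deformed brackets in \cite[Lemma 6.3]{LS21} were not needed above. For a Maurer-Cartan element they follow from the theorem.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}, we have $\tl_1=\fl_1$, $\tilde{\mathfrak a}=\mathfrak a_*+a\circ H^\sharp$, and
\begin{align*}
(\tl_2-\fl_2)(\alpha^2,\beta^2)&=L^1_{H^\sharp\alpha^2}\beta^2-L^1_{H^\sharp\beta^2}\alpha^2,\\
(\tl_2-\fl_2)(\alpha^2,\beta^1)&=L^1_{H^\sharp\alpha^2}\beta^1-L^2_{H^\natural\beta^1}\alpha^2-\dM\langle H^\natural\beta^1,\alpha^2\rangle,\\
(\tl_3-\fl_3)(\alpha^2,\beta^2,\zeta^2)&=\sum_{\mathrm{cyclic}}\Big(L^3_{H^\sharp\alpha^2,H^\sharp\beta^2}\zeta^2-L^2_{K^\flat(\alpha^2,\beta^2)}\zeta^2\Big)-2\,\dM\langle K^\flat(\alpha^2,\beta^2),\zeta^2\rangle.
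\end{align*}
\end{cor}

\begin{proof}
The anchor is $\rho\circ h$. For the brackets, take the $\cA^*$-components of \eqref{eq:M1}--\eqref{eq:M3} on $\Gamma(\cG)$, using Remark \ref{rmk:formulas}. The maps $F$ and $\partial F$ take values in $\cA$, so they drop out, except in the first three terms on the right of \eqref{eq:M3}. It remains to substitute $\iota_{X^2}\dM\alpha^2=L^2_{X^2}\alpha^2+\dM\langle X^2,\alpha^2\rangle$, which is an instance of \eqref{eq:rule}.
\end{proof}

Lemma \ref{lem:order} also shows that the hypothesis of the theorem cannot be weakened.

\begin{pro}
Let $H$ and $K$ be arbitrary. If $\Gamma(\cG)$ admits operations for which $(i_1,i_2,-\widetilde{K^\flat})$ is a morphism to $\Gamma(\cE)$, then $H+K$ satisfies \eqref{eq:MC}.
\end{pro}

\begin{proof}
The identities \eqref{eq:M1}, \eqref{eq:M2} and \eqref{eq:M3} determine the three operations on $\Gamma(\cG)$ one after another. By Proposition \ref{pro:gauge} and \eqref{eq:F}, these operations must be the restrictions of those of $\Theta'=h\Theta^m$. Therefore $\Gamma(\cA^*)=h^{-1}\Gamma(\cG)$ is closed under the operations of $\Theta^m$. By Lemma \ref{lem:order}, the operations of $R$ vanish on $\Gamma(\cA^*)$.

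The weight components of $R$ are sections of $\Sym^2A_{-1}$, $A_{-1}\otimes\wedge^2A_{-2}$ and $\wedge^4A_{-2}$. Up to sign, their operations are the contractions with $\alpha^1$, with $(\alpha^2,\beta^2)$ and with $(\alpha^2,\beta^2,\zeta^2)$, respectively. All of these vanish, so $R=0$.
\end{proof}

\end{document}
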